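# A short existence proof for calibrated local stochastic volatility models, with a correction to a theorem of Djete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djete (arXiv:2208.09986) deduces the existence of a calibrated local stochastic volatility model from a general theorem on density-dependent McKean–Vlasov equations. We give a short direct proof of the calibration theorem under weaker hypotheses. In particular, we allow the unregularised model and any initial law. The proof uses a jump approximation, Plancherel's theorem and one symmetrisation. We also show that the general theorem is vacuous as printed, and false once its exponents are made consistent.

## 1. Results

The paper [D] states its main result in two forms: a calibration theorem (Theorem 1.1, repeated as Proposition 2.8), and a general theorem (Theorem 2.3) from which the first is deduced. Numbering refers to the arXiv version. We prove the first in full. We do not prove a nonvacuous form of the second, because it is false.

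Throughout, $Q=[0,T]\times\mathbb R$, $z=(x,y)$, and $\langle f\rangle=\int_{\mathbb R}f\,dy$.

### 1.1 The calibration theorem

**Theorem 1.** *Let $T>0$, $c\ge0$, $|\theta|<1$, and let $\mu_0$ be any probability measure on $\mathbb R^2$. Let $s(t,x)$, $v(t,x,y)$, $\lambda(t,y)$, $\beta(t,y)$ be Borel functions such that $v$ is continuous in $y$ and, for some $\Lambda\ge1$,*
$$\Lambda^{-1}\le s,\ v,\ \beta^2\le\Lambda,\qquad|\lambda|\le\Lambda .$$
*Then some filtered probability space carries Brownian motions $W,B$ with correlation $\theta$ and a continuous adapted process $(X,Y)$ with initial law $\mu_0$, with the following properties. The law of $X_t$ has a density $\rho(t,\cdot)$ for a.e. $t$, with $\rho\in L^2(Q)$, and on $[0,T]$*
$$
\begin{gathered}
dX_t=-\tfrac12a_t\,dt+\sqrt{a_t}\,dW_t,\qquad dY_t=\lambda(t,Y_t)\,dt+\beta(t,Y_t)\,dB_t,\\
a_t=s(t,X_t)\,\frac{c+\rho(t,X_t)\,v(t,X_t,Y_t)}{c+\rho(t,X_t)\,\mathbb E[v(t,X_t,Y_t)\mid X_t]} .
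\end{gathered}\tag{1}
$$

Theorem 1.1 of [D] is this existence statement for $s(t,x)=\sigma_D(t,e^x)^2$, under additional hypotheses:

- $c>0$;
- $vs$ and $\beta$ are Lipschitz in space, which makes $v$ continuous in $y$;
- $\mu_0$ has a density satisfying Sobolev and Gaussian tail conditions.

For $c=0$ the density cancels, and (1) is the usual calibrated model, with $a_t=sv/\mathbb E[v\mid X_t]$.

Solutions are weak, as in [D], where they are obtained from a martingale problem. The hypotheses of [D] allow $v=1/s$ with $s$ merely Borel, and then $a_t=s(t,X_t)$. One-dimensional equations with such coefficients need not have strong solutions [B], or densities at every time [FK].

### 1.2 The general theorem

Theorem 2.3 of [D] concerns the system
$$dX_t=b(p)(t,X_t,Y_t)\,dt+\sigma(p)(t,X_t,Y_t)\,dW_t,\qquad dY_t=\lambda(t,Y_t)\,dt+\beta(t,Y_t)\,dB_t,\tag{2}$$
where $p(t,\cdot)$ is the density of $(X_t,Y_t)$. Let $\mathbf a(f)$ be half the covariance matrix built from $\sigma(f),\beta,\theta$. The hypotheses are as follows, for nonnegative $f\in L^1([0,T]\times\mathbb R^2)$ and open sets $E$ of diameter at most $1$.

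- **(A1)** The drift is bounded by $M$, and $mI\le\mathbf a(f)\le MI$ with $m>0$.
- **(A2)** $\|\nabla\mathbf a(f)\|^q_{L^q([0,T]\times E)}\le M\big(1+\|f\|^q_{L^q_tW^{1,q}}+\|\langle|\partial_xf|\rangle\|^q_{L^q}+\|\langle f\rangle\|^q_{L^q}\big)$.
- **(A3)** $\sup_t\|\mathbf a(f)\|_{C^{0,\alpha}(E)}\le M\big(1+\sup_t\|f\|_{C^{0,\alpha}}+\sup_t\|\langle f\rangle\|_{C^{0,\alpha'}}\big)$.
- **(A4)** $\beta$ is Lipschitz in $y$. If $f_n\to f$ in $L^1$, then $b(f_n)\to b(f)$ and $\mathbf a(f_n)\to\mathbf a(f)$ as distributions.

Here $\alpha=1-2\eta-2/q$ and $\alpha'=\alpha+1/q$. The theorem asserts that (2) has a solution for which $p$ and $\langle p\rangle$ are Hölder continuous up to $t=0$ and obey Sobolev bounds. Every compactly supported Lipschitz initial density is admissible.

The standing conditions in [D] are $q=13/4$, $1/q<\eta<1/2$ and $(1-2\eta)q>2$. No such $\eta$ exists, since $(1-2\eta)q<q-2=5/4$. So the printed statement is vacuously true. The conditions on $\eta$ can be met when $q>4$, and Section 3 of [D] claims the result for every $q=9/4+j$ with $j\ge1$. Changing the exponents does not save it.

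**Theorem 2.** *Let $1<q<\infty$ and $0<\alpha\le\alpha'<1$. Take $b=\lambda=\theta=0$ and $\beta=1$.*

*(a) For every initial density $p_0$ there is a non-anticipative $\sigma$, satisfying (A1)–(A4) for every $T$, such that (2) has no weak solution on any interval $[0,T]$.*

*(b) There are a Lipschitz function $\sigma^\circ$ and a compactly supported Lipschitz density $p_0$ such that $\sigma(f)=\sigma^\circ(\langle f\rangle(t,x))$ satisfies (A1)–(A4), but no solution of (2) has $\langle p\rangle$ continuous on $Q$.*

The coefficient in (b) belongs to the class of examples in [D, §2.1]. If one keeps $q=13/4$ and permits $\alpha\le0$, then (A3) follows from (A1), so (a) still applies.

### 1.3 Previous work and what is new

Apart from [D], the best existence results I know are the following.

- Abergel and Tachet [AT]: a short-time perturbative result on a bounded domain.
- Jourdain and Zhou [JZ]: global weak existence when $Y$ takes finitely many values, under a restriction on the range of $v$.
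- Lacker, Shkolnikov and Zhang [LSZ]: stationary solutions with independent Brownian motions.
- Mustapha [Mus]: strong existence and uniqueness for $c>0$, when $Y$ is constant in time and finite-valued, under smallness conditions on the data and on the range of $v$.

Recent papers describe the unregularised problem as solved only in special cases [FJWZ, I]. I know of no other proof of Djete's calibration theorem. To my knowledge, Theorems 1 and 2 are new.

The argument of [D] uses parabolic $L^q$ theory, Krylov's estimate, a Sobolev bootstrap, Hölder estimates and Schauder's fixed point theorem. Our proof uses none of these, and it estimates no derivative of the density. Beyond textbook facts, it needs only the following linear result, which turns a solution of a Fokker–Planck equation into a process.

**Superposition principle** ([F, Theorem 2.6]; [Tr, Theorem 2.5 and Remark 2.3]). *Let $\mathcal L$ be a time-dependent diffusion generator on $\mathbb R^d$ with bounded Borel coefficients. Let $(\mu_t)$ be a Borel family of probability measures such that*
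$$\int f(0,\cdot)\,d\mu_0+\int_0^T\!\!\int(\partial_tf+\mathcal Lf)\,d\mu_t\,dt=0\quad\text{for all }f\in C_c^\infty([0,T)\times\mathbb R^d).$$
*Then the martingale problem for $\mathcal L$ has a solution with initial law $\mu_0$ and with marginal $\mu_t$ for a.e. $t$.*

Several ideas are borrowed, though all lemmas are proved here.

- The first bound in Lemma 3 is a form of the duality estimate of [PS].
- Lemma 4 is a standard fact about stable convergence [JM].
- Lemma 5 adapts the Fourier proof of the Murat–Tartar div–curl lemma [Mur, Ta]. That lemma was recently applied to other one-dimensional cross-diffusion systems in [S, E].
- Keeping the conditional expectation exact, in a time discretisation or in a pure jump model, appears in [FJWZ] and [LL] respectively.

The main new step is Lemma 6.

## 2. Proof of Theorem 1

We first treat $c=0$. The case $c>0$ follows in a few lines at the end. For $a>0$ put
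$$L^af=\tfrac a2(f_{xx}-f_x)+\theta\sqrt a\,\beta f_{xy}+\tfrac12\beta^2f_{yy}+\lambda f_y .$$
We seek a function $h(t,x)$ and a solution $p$ of the Fokker–Planck equation for $L^{hv}$ such that $h\langle vp\rangle=s\langle p\rangle$. We solve this problem exactly for a jump approximation, and then show that the approximating functions $h$ cannot oscillate.

Constants $C$ may depend on the data and on test functions, but not on $\varepsilon\in(0,1]$. Fourier transforms are unitary.

### Step 1. An exactly calibrated approximation

Let $\kappa=(1-\theta^2)/(4\Lambda)$ and $\bar\beta=((1-\theta^2)\beta^2-2\kappa)^{1/2}\ge\sqrt{2\kappa}$. Let $\xi,\xi'$ be independent standard normal variables. For $a\in[\Lambda^{-3},\Lambda^3]$ define
$$
\begin{gathered}
\Delta=(\Delta_1,\Delta_2)=\Big(\sqrt\varepsilon\,\xi-\frac\varepsilon2,\ \ \sqrt{\frac\varepsilon a}\,(\theta\beta\xi+\bar\beta\xi')+\frac{\varepsilon\lambda}a\Big),\\
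L^a_\varepsilon f(z)=\kappa f_{yy}(z)+\frac a\varepsilon\,\mathbb E[f(z+\Delta)-f(z)] .
\end{gathered}
$$
The jump part takes Euler steps of duration $\varepsilon/a$ at rate $a/\varepsilon$. With this choice, the law of $\Delta_1$ depends neither on $a$ nor on $(t,z)$. For $f\in C_b^\infty$, Taylor's formula gives
$$|L^a_\varepsilon f|\le C(\|\nabla f\|_\infty+\|\nabla^2f\|_\infty),\qquad|L^a_\varepsilon f-L^af|\le C\sqrt\varepsilon\,\|f\|_{C^3},\tag{3}$$
with $C$ independent of $f$.

**Lemma 1.** *There are probability densities $p_\varepsilon\in C([0,T];L^1(\mathbb R^2))$, with $p_\varepsilon(0)=\mu_0*N(0,\varepsilon I)$, and a Borel function $h_\varepsilon:Q\to[\Lambda^{-2},\Lambda^2]$ such that*
$$h_\varepsilon\langle vp_\varepsilon\rangle=s\rho_\varepsilon,\qquad\text{where }\rho_\varepsilon=\langle p_\varepsilon\rangle,\tag{4}$$
*and, in time-integrated form,*
$$\frac d{dt}\int fp_\varepsilon\,dz=\int(\partial_tf+L_\varepsilon^{h_\varepsilon v}f)\,p_\varepsilon\,dz\qquad\text{for }f\in C_b^\infty([0,T]\times\mathbb R^2).\tag{5}$$
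*Moreover $\rho_\varepsilon\in C([0,T];L^2)$, and $\rho_\varepsilon$ does not depend on $v$.*

*Proof.* Fix $t$. For a density $p$, put $h[p]=s\langle p\rangle/\langle vp\rangle$, with value $1$ where the quotient is undefined. For two densities we have
$$(h[p]-h[\tilde p])\langle v\tilde p\rangle=h[p]\,\langle v(\tilde p-p)\rangle+s\,\langle p-\tilde p\rangle .\tag{6}$$

Let $\Pi^a_{t,z}$ be the law of a variable equal to $z+\Delta$ with probability $a/\Lambda^3$, and to $z$ otherwise. With $K=\Lambda^3/\varepsilon$, we have $L^a_\varepsilon=\kappa\partial_{yy}+K(\Pi^a-1)$. The law of $\Delta$ is a nondegenerate Gaussian whose parameters depend smoothly on $(a,\beta,\lambda)$, which ranges over a compact set. Hence $a\mapsto\Pi^a_{t,z}$ is Lipschitz in total variation, uniformly in $(t,z)$.

The map $G_t(p)=\int\Pi_{t,z}^{h[p]v}\,p(z)\,dz$ sends probability densities to probability densities. By (6),
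$$\|G_t(p)-G_t(\tilde p)\|_1\le\|p-\tilde p\|_1+C_\varepsilon\int|h[p]-h[\tilde p]|\,\langle v\tilde p\rangle\,dx\le C'_\varepsilon\|p-\tilde p\|_1 .$$
So Picard iteration, among continuous curves of probability densities, solves
$$p_\varepsilon(t)=S_tp_\varepsilon(0)+K\int_0^tS_{t-r}\,G_r(p_\varepsilon(r))\,dr,\qquad S_t=e^{-Kt}e^{\kappa t\partial_{yy}} .$$
This gives (4) and (5) with $h_\varepsilon=h[p_\varepsilon]$.

Taking $f=f(x)$ in (5) and using (4) gives $\varepsilon\,\partial_t\rho_\varepsilon=J*(s\rho_\varepsilon)-s\rho_\varepsilon$, where $J$ is the density of $\Delta_1$. This linear equation does not involve $v$. Its right side is a bounded operator on both $L^1$ and $L^1\cap L^2$, and $\rho_\varepsilon(0)\in L^1\cap L^2$. The last assertion follows. ∎

### Step 2. One equation and two $L^2$ bounds

Let $\ell(\omega)=\ell_\varepsilon(\omega)=(1-e^{-\varepsilon\omega^2/2})/\varepsilon$. This function is increasing in $|\omega|$, and
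$$\tfrac12\omega^2e^{-\varepsilon\omega^2/2}\le\ell\le\min(\tfrac12\omega^2,\,1/\varepsilon).\tag{7}$$
A hat denotes the Fourier transform in $x$.

**Lemma 2.** *For $\phi\in C_b^\infty([0,T]\times\mathbb R^2)$, let $P=\langle\phi p_\varepsilon\rangle$ and $U=\langle\phi h_\varepsilon vp_\varepsilon\rangle$. Then $t\mapsto P(t)\in L^2$ is Lipschitz, and for a.e. $t$*
$$\partial_t\hat P+\ell\,\hat U=\sqrt{1+\ell}\;F,\qquad\text{with }\|F(t)\|_2\le C\|\rho_\varepsilon(t)\|_2 .\tag{8}$$

*Proof.* For a real Schwartz function $g(x)$, put $Ag=\varepsilon^{-1}\mathbb E[g(\cdot+\Delta_1)-g]$. Then $\widehat{Ag}=-m\hat g$, where $m=(1-e^{-\varepsilon(\omega^2+i\omega)/2})/\varepsilon$. By (7),
$$|m-\ell|\le\tfrac12|\omega|e^{-\varepsilon\omega^2/2}\le\sqrt\ell .$$
The product rule for $L^a_\varepsilon$ reads
$$L^a_\varepsilon(\phi g)=a\phi\,Ag+g\,L^a_\varepsilon\phi+\frac a\varepsilon\,\mathbb E\big[(\phi(z+\Delta)-\phi(z))(g(x+\Delta_1)-g(x))\big].$$
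By Cauchy–Schwarz, the last term is bounded by $C\,Dg(x)$, where $(Dg)^2=\varepsilon^{-1}\mathbb E|g(\cdot+\Delta_1)-g|^2$. By Plancherel, $\|Dg\|_2^2=2\int\operatorname{Re}m\,|\hat g|^2$. Thus (5) with $f=\phi g$, together with (3) and $|U|\le C\rho_\varepsilon$, gives
$$\Big|\frac d{dt}\int Pg\,dx+\int\ell\,\hat U\,\overline{\hat g}\,d\omega\Big|\le C\|\rho_\varepsilon(t)\|_2\,\big\|\sqrt{1+\ell}\,\hat g\big\|_2 .$$
Since $\ell$ is bounded for fixed $\varepsilon$, both claims follow by duality. ∎

**Lemma 3.** *The marginals $\rho_\varepsilon$ and $w_\varepsilon=\int p_\varepsilon\,dx$ are bounded in $L^2(Q)$, uniformly in $\varepsilon$.*

*Proof.* Drop the index $\varepsilon$. Take $\phi=1$ in (8), so that $P=\rho$ and $U=s\rho$. For $\mathcal E(t)=\int|\hat\rho|^2/(1+\ell)\,d\omega$ we get
$$\tfrac12\mathcal E'+\int s\rho^2\,dx=\operatorname{Re}\int\overline{\hat\rho}\,\Big(\frac{\widehat{s\rho}}{1+\ell}+\frac F{\sqrt{1+\ell}}\Big)d\omega\le C\sqrt{\mathcal E}\,\|\rho\|_2 .$$
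Hence $\mathcal E'+\Lambda^{-1}\|\rho\|_2^2\le C\mathcal E$. Since $|\hat\rho(0)|^2\le e^{-\varepsilon\omega^2}$, (7) gives $\mathcal E(0)\le\int(1+\omega^2/2)^{-1}d\omega$. Gronwall's lemma now bounds $\rho$ in $L^2(Q)$.

For $w$, let $\gamma_\delta$ be the $N(0,\delta)$ density, and let $\Gamma=\gamma_{2\delta}*e^{-|\cdot|}$. The function $f=\Gamma*w(t)$ of the variable $y$ satisfies
$$0\le f\le1,\qquad|f'|\le1,\qquad f''=f-2\gamma_{2\delta}*w\le1 .$$
By Taylor's formula,
$$L^a_\varepsilon f\le\kappa f''+\frac a\varepsilon\Big(|\mathbb E\Delta_2|+\tfrac12\mathbb E\Delta_2^2\Big)\le C-2\kappa\,\gamma_{2\delta}*w,$$
with $C$ independent of $\delta$. As $\Gamma$ is even, (5) gives
$$\frac d{dt}\int(\Gamma*w)\,w\,dy=2\int(L^{hv}_\varepsilon f)\,p\,dz\le2C-4\kappa\|\gamma_\delta*w\|_2^2 .$$
The differentiated quantity lies in $[0,1]$. Integrate in $t$ and let $\delta\to0$. ∎

### Step 3. Weak limits

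Choose $\varepsilon_n\to0$ such that $\rho_n\rightharpoonup\rho$ in $L^2(Q)$, where the index $n$ stands for $\varepsilon_n$. By Lemma 1, *this choice and the limit $\rho$ do not involve $v$.*

Apply (5) and (3) to a smooth function equal to $0$ for $|z|\le R$ and to $1$ for $|z|\ge2R$. For $R\ge1$ this gives
$$\int_{|z|\ge2R}p_n(t)\le\int_{|z|\ge R}p_n(0)+C/R .$$
So the measures $p_n\,dt\,dz$ are tight. Along a subsequence,
$$p_n\to\mu,\qquad h_np_n\to H\mu$$
narrowly on $Q\times\mathbb R$, that is, against bounded continuous functions. Here $H(t,x,y)$ is Borel, with values in $[\Lambda^{-2},\Lambda^2]$. At this stage $H$ might depend on $y$.

The $(t,x)$-marginal of $\mu$ is $\rho\,dt\,dx$. We therefore write $\mu=p(t,x,dy)\,dt\,dx$ and $\langle fp\rangle=\int f\,p(t,x,dy)$, so that $\langle p\rangle=\rho$.

**Lemma 4.** *Let finite positive measures $\nu_n$ converge narrowly to $\nu$ on $Q\times\mathbb R^d$. Suppose their marginals on $Q$ have uniformly integrable densities. Then $\int f\,d\nu_n\to\int f\,d\nu$ for every bounded Borel $f$ that is continuous in the $\mathbb R^d$ variable.*

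*Proof.* Apply Lusin's theorem to $f$, viewed as a Borel map from $Q$ to the Polish space $C(\mathbb R^d)$. It gives a relatively open set $O\subset Q$ of arbitrarily small measure such that $f$ is continuous on $(Q\setminus O)\times\mathbb R^d$. Extend this restriction continuously, with the same bound, by Tietze's theorem. The claim holds for the extension. Finally, $\nu_n(O\times\mathbb R^d)$ is uniformly small, and so is $\nu(O\times\mathbb R^d)\le\liminf\nu_n(O\times\mathbb R^d)$. ∎

Let $f(t,x,y)$ be bounded, Borel and continuous in $y$, and let $k(t,y)$ be bounded and Borel. Then
$$\langle fp_n\rangle\rightharpoonup\langle fp\rangle,\qquad\langle fh_np_n\rangle\rightharpoonup\langle fHp\rangle\qquad\text{weakly in }L^1(Q)\text{ and in }L^2(Q),\tag{9}$$
$$\int fk\,p_n\,dt\,dz\to\int fk\,d\mu .\tag{10}$$
Indeed, (9) follows from Lemma 4 and the bound on $\rho_n$. For (10) we may assume $f\ge0$. Lemma 4 shows that $fp_n\to f\mu$ narrowly. The $(t,y)$-marginals of these measures are at most $Cw_n$, so Lemma 4 applies again with $x$ and $y$ exchanged.

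### Step 4. Absence of oscillations

**Lemma 5.** *Let $\phi\in C_b^\infty$ be real and vanish for $(t,x)$ outside a compact subset of $(0,T)\times\mathbb R$. Then*
$$\int_Q\langle\phi p_n\rangle\,\langle\phi h_nvp_n\rangle\longrightarrow\int_Q\langle\phi p\rangle\,\langle\phi Hvp\rangle .$$

*Proof.* Call the factors on the left $P_n,U_n$. By (9), they converge weakly in $L^2$ to the factors $P,U$ on the right. Take the Fourier transform of (8) in time as well, and denote space-time transforms by tildes:
$$i\tau\tilde P_n+\ell_n\tilde U_n=\sqrt{1+\ell_n}\,\tilde F_n .\tag{11}$$
By Lemma 3, $\tilde P_n,\tilde U_n,\tilde F_n$ are bounded in $L^2(\mathbb R^2)$. By Plancherel, $\int P_nU_n=\int\operatorname{Re}(\tilde U_n\overline{\tilde P_n})$. Fix $N\ge2$ and split the frequency plane into three regions.

*Region $|\omega|>N$.* For large $n$, we have $\ell_n(\omega)\ge\ell_n(N)\ge N^2/4$. Multiply (11) by $\overline{\tilde P_n}$ and take real parts. The first term disappears, and
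$$|\operatorname{Re}(\tilde U_n\overline{\tilde P_n})|\le\frac{\sqrt{1+\ell_n}}{\ell_n}\,|\tilde F_n||\tilde P_n|\le\frac3N\,|\tilde F_n||\tilde P_n| .$$

*Region $|\omega|\le N$, $|\tau|>N^3$.* Here (11) and (7) give $|\tilde P_n|\le(|\tilde U_n|+|\tilde F_n|)/N$.

These two regions contribute at most $C/N$ to the integral.

*The remaining rectangle.* The functions $P_n,U_n$ converge weakly and have a common compact support. Hence $\tilde P_n\to\tilde P$ and $\tilde U_n\to\tilde U$ pointwise and boundedly, and dominated convergence applies.

Let $n\to\infty$, and then $N\to\infty$. ∎

**Lemma 6.** *There is a Borel function $h:Q\to[\Lambda^{-2},\Lambda^2]$ such that*
$$h\langle vp\rangle=s\rho\qquad\text{and}\qquad\int_Q(h_n-h)^2\rho_n\to0 .\tag{12}$$

*Proof.* Fix a real $\chi\in C_c^\infty((0,T)\times\mathbb R)$.

*(i) The marginals converge strongly.* Lemma 5 with $\phi=\chi$, combined with (4) and its weak limit $\langle Hvp\rangle=s\rho$, gives $\int\chi^2s\rho_n^2\to\int\chi^2s\rho^2$. Together with weak convergence, this yields
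$$\chi\rho_n\to\chi\rho\quad\text{in }L^2(Q).\tag{13}$$

*(ii) $H$ does not depend on $y$.* Introduce a second variable $y'$, and let a prime denote evaluation at $(t,x,y')$. On $Q\times\mathbb R^2$ consider the finite positive measures
$$\pi=\chi^2\,p(t,x,dy)\,p(t,x,dy')\,dt\,dx,\qquad\nu=(Hv+H'v')\,\pi,\qquad\nu_n=\chi^2h_n(v+v')\,p_np_n' .$$
Polarising Lemma 5 gives $\int\phi\psi'\,d\nu_n\to\int\phi\psi'\,d\nu$ for all $\phi,\psi\in C_b^\infty$. By bilinearity these may be complex. Taking exponentials, Lévy's continuity theorem shows that $\nu_n\to\nu$ narrowly.

The marginal of $\nu_n$ on $Q$ is $2\chi^2s\rho_n^2$, which converges in $L^1$ by (13). So for $f\in C_b(Q\times\mathbb R)$, Lemma 4 applies to the function $f/(v+v')$, and gives
$$\int_Q\chi^2\rho_n\,\langle fh_np_n\rangle\longrightarrow\int f\,\frac{Hv+H'v'}{v+v'}\,d\pi .$$
By (13) and (9), the left side also tends to $\int_Q\chi^2\rho\,\langle fHp\rangle=\int fH\,d\pi$. Subtracting,
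$$\int f\,\frac{v'(H-H')}{v+v'}\,d\pi=0 .$$
This holds for all bounded continuous $f(t,x,y)$, hence for all bounded Borel $f$. Take $f=vH$, and add the same identity with $y$ and $y'$ exchanged:
$$\int\frac{vv'}{v+v'}\,(H-H')^2\,d\pi=0 .$$
Since $\chi$ is arbitrary, $H=h$ holds $\mu$-a.e., where $h=\langle Hp\rangle/\rho$ (and $h=1$ where $\rho=0$). In particular $h\langle vp\rangle=s\rho$.

*(iii) Strong convergence.* By (4), $\rho_n/h_n=\langle vp_n\rangle/s$. Therefore, by (9),
$$\int_Q\frac{(h_n-h)^2}{h_n}\rho_n=\int_Q\Big(h_n\rho_n-2h\rho_n+\frac{h^2}s\langle vp_n\rangle\Big)\longrightarrow\int_Q(h\rho-2h\rho+h\rho)=0 .$$
As $h_n\le\Lambda^2$, this proves (12). ∎

### Step 5. Conclusion

Let $f\in C_c^\infty([0,T)\times\mathbb R^2)$. By (3),
$$|L^{h_nv}_{\varepsilon_n}f-L^{hv}f|\le C(\sqrt{\varepsilon_n}+|h_n-h|).$$
By (12) and Cauchy–Schwarz, the integral of the right side against $p_n$ tends to $0$. Each term of $L^{hv}f$ is a product of the kind allowed in (10). Hence (5) passes to the limit:
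$$\int f(0,\cdot)\,d\mu_0+\int(\partial_tf+L^{hv}f)\,d\mu=0 .$$

The time marginal of $\mu$ is Lebesgue measure, so $\mu_t=p(t,x,dy)\,dx$ is a probability measure for a.e. $t$. The superposition principle gives a solution $(X,Y)$ of the martingale problem for $L^{hv}$, with initial law $\mu_0$ and these marginals. Put $a_t=(hv)(t,X_t,Y_t)$ and
$$W_t=\int_0^t\frac{dX_r+\frac12a_r\,dr}{\sqrt{a_r}},\qquad B_t=\int_0^t\frac{dY_r-\lambda(r,Y_r)\,dr}{\beta(r,Y_r)} .$$
By Lévy's characterisation, these are Brownian motions with correlation $\theta$. For a.e. $t$, the variable $X_t$ has density $\rho(t,\cdot)$, and (12) gives
$$\mathbb E[v(t,X_t,Y_t)\mid X_t]=\frac{\langle vp\rangle}{\rho}(t,X_t)=\frac sh(t,X_t).$$
This is (1) with $c=0$.

Now let $c>0$. Recall that $\rho$ was fixed in Step 3 without reference to $v$. Choose a finite nonnegative Borel version of it, and set
$$\bar v=\frac{c+\rho v}{c+\rho}.$$
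This function is continuous in $y$ and takes values in $[\Lambda^{-1},\Lambda]$. The construction above, applied to $\bar v$, gives a process with the same marginal density $\rho$ and with $a_t=s\bar v/\mathbb E[\bar v\mid X_t]$. Cancelling the factor $c+\rho(t,X_t)$ gives (1). Theorem 1 is proved. ∎

**Remark (calibration).** We have $\mathbb E[a_t\mid X_t]=s(t,X_t)$. By Itô's formula and the superposition principle, $X$ has the same one-time marginals as a solution of the local volatility equation $d\bar X=-\frac12s\,dt+\sqrt s\,dW$. If $s$ is Lipschitz in $x$, as the proof in [D] uses, that diffusion has a density at every $t>0$, and so does $X$.

## 3. Proof of Theorem 2

### Part (a)

An oscillating diffusion coefficient forces an oscillation of the same frequency in the density. We build a coefficient that detects this oscillation and responds with a faster one.

For $j\ge1$ let $\delta_j=2^{-j}$ and $I_j=(\delta_j,2\delta_j]$. Consider processes $dX=\sigma_t\,dW$ with $\sigma_t^2\le3$ and with initial density $\langle p_0\rangle$. By Chebyshev's inequality, we can fix $\chi\in C_c^\infty(\mathbb R;[0,1])$ such that $\mathbb E\chi(X_t)\ge\frac12$ for all these processes and all $t\le1$. For $k\ge1$ define
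$$F_j(f,k)=-\delta_j^{-2}\int_{I_j}\!\int\chi(x)\Big[2\cos\frac{kx}{\delta_j}+\delta_j\cos\frac{2kx}{\delta_j}\Big]\langle f\rangle\,dx\,dt .$$
Constants below are independent of $j$, $k$ and $f$.

**Detection.** Write $\delta=\delta_j$. Suppose $X$ is such a process, with marginal density $\langle p\rangle$, and that on $I_j$ we have $\frac12\sigma_t^2=a(X_t)$, where $a(x)=1+\delta\cos(kx/\delta)$. The function $u=\chi\cos(kx/\delta)$ satisfies $|u|\le1$ and $|u''+(k/\delta)^2u|\le Ck/\delta$. Itô's formula on $I_j$ therefore gives
$$\Big|\mathbb E\int_{I_j}(au)(X_t)\,dt\Big|\le(\delta/k)^2(2+Ck)\le C\delta^2/k .$$
Since $2au=\chi\,[2\cos(kx/\delta)+\delta\cos(2kx/\delta)+\delta]$, it follows that $F_j(p,k)\ge\frac12-C/k$. Fix $k_*\ge1$ such that, in this situation,
$$F_j(p,k)\ge\tfrac14\qquad\text{whenever }k\ge k_* .\tag{14}$$

**The coefficient.** Let $\zeta:\mathbb R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,\frac18]$ and to $1$ on $[\frac14,\infty)$. Define $\sigma(f)>0$ by
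$$k_j(f)=k_*+\sup_{k\ge1}k\,\zeta(F_{j+1}(f,k)),\qquad\tfrac12\sigma(f)^2=1+\delta_j\cos\frac{k_j(f)\,x}{\delta_j}\quad\text{for }t\in I_j,$$
and by $\frac12\sigma(f)^2=1$ for $t\notin(0,1]$. This coefficient is non-anticipative, because $I_{j+1}$ precedes $I_j$.

**(A1) and (A4).** For fixed $j$, the Riemann–Lebesgue lemma gives $F_{j+1}(f,k)\to0$ as $k\to\infty$. Also, $F_{j+1}(\cdot,k)$ is Lipschitz on $L^1$, uniformly in $k$. So near any given $f$, only a bounded range of $k$ contributes to the supremum. Hence $k_j$ is finite and continuous on $L^1$. Now (A1) is clear, and (A4) follows by dominated convergence.

**(A2).** One integration by parts in $x$ and Hölder's inequality give
$$|F_j(f,k)|\le\frac Ck\Big(\delta_j^{-1}\int_{I_j}\|\langle f\rangle\|^q_{W^{1,q}}\,dt\Big)^{1/q}.$$
Only those $k$ with $F_{j+1}(f,k)>\frac18$ contribute to $k_j(f)$. Therefore
$$\delta_j\,k_j(f)^q\le C\Big(\delta_j+\int_{I_{j+1}}\|\langle f\rangle\|^q_{W^{1,q}}\,dt\Big).$$
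On $I_j$ we have $|\nabla\mathbf a(f)|\le k_j(f)$. Summing over the $j$ with $\delta_j<T$, and using $|\partial_x\langle f\rangle|\le\langle|\partial_xf|\rangle$, proves (A2).

**(A3).** Let $N=\sup_t\|\langle f\rangle\|_{C^{0,\alpha'}}$. Apply the inequality
$$\Big|\int g(x)\cos(\omega x)\,dx\Big|\le\tfrac12\int|g(x)-g(x+\pi/\omega)|\,dx$$
to $g=\chi\langle f\rangle$. It gives $|F_j(f,k)|\le CN\delta_j^{-1}(\delta_j/k)^{\alpha'}$, and hence
$$\delta_j\,(k_j(f)/\delta_j)^{\alpha'}\le C(1+N).$$
For $t\in I_j$, twice the left side bounds the $\alpha'$-Hölder seminorm of $\mathbf a(f)(t,\cdot)$. Since $\alpha\le\alpha'$ and $E$ has diameter at most $1$, (A3) follows.

**Non-existence.** Suppose (2) has a solution on $[0,T]$, with density $p$. For all large $j$, (14) gives $F_{j+1}(p,k_{j+1}(p))\ge\frac14$. By the definition of $k_j$,
$$k_j(p)\ge k_*+k_{j+1}(p).$$
Iterating gives $k_j(p)=\infty$, a contradiction. ∎

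### Part (b)

Let $A(r)=3/r-1$ on $[1,2]$, extended continuously by constants on both sides, and put $\sigma^\circ=\sqrt{2A}$. Since $A$ is Lipschitz with values in $[\frac12,2]$, conditions (A1)–(A4) hold. Choose a compactly supported Lipschitz density $p_0$ with $\langle p_0\rangle(x)=\frac32+|x|$ near $0$.

Suppose a solution exists with $\rho=\langle p\rangle$ continuous on $Q$. Then $1<\rho<2$ on some box $[0,r]\times(-r,r)$. In the interior of this box, Itô's formula gives, in the sense of distributions,
$$\partial_t\rho=\partial_{xx}(A(\rho)\rho)=\partial_{xx}(3-\rho)=-\partial_{xx}\rho .$$
Thus $\rho(r-t,x)$ is a bounded solution of the heat equation in $(0,r)\times(-r,r)$. By the interior estimates for that equation, its second $x$-derivative is bounded on $(r/2,r)\times(-r/2,r/2)$. Letting $t\uparrow r$ shows that $\langle p_0\rangle$ is $C^{1,1}$ near $0$, a contradiction. ∎

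**Where the argument of [D] fails.** Lemma 3.5 of [D] concerns compactly supported test functions. The proof of Proposition 3.6 there applies it to solutions of a Dirichlet problem on a small ball. Their normal derivatives need not vanish, so a boundary term is lost. The later gradient bounds, and the invariant set for Schauder's theorem, rest on this step.
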